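\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\D}{\mathscr{D}}
\newcommand{\DA}{\D_A}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fH}{\mathfrak{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
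\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Hopf algebroids of differential operators]
{Hopf algebroids of differential operators on curves, surfaces
and $\D$-simple varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic 0, the differential operators on a $\D$-simple affine
variety are shown to form a left Hopf algebroid precisely when the variety
is Cohen--Macaulay and has a smooth, bijective normalisation. Without any
simplicity assumption, we classify the surfaces on which they form a
cocommutative and conilpotent left Hopf algebroid. The only further
singularities that occur are those with free tangent sheaf. In both cases we
decide when there is an antipode.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The question}
Let $k$ be a field of characteristic 0, $A$ be a reduced, finitely generated
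commutative $k$-algebra, and $\DA$ be its ring of differential operators.
Sweedler \cite{Sw} showed that $\DA$ is a left Hopf algebroid when $A$ is
smooth. Kr\"ahmer and Mahaman asked for which $A$ this remains true. They
proved that $\DA$ is a cocommutative and conilpotent left Hopf algebroid if
$A$ is the algebra of a numerical semigroup, and that it has an antipode if
the semigroup is symmetric \cite[Theorem~1.1]{KM}. In the opposite
direction, Mahaman \cite{Ma} showed that $\DA$ is not even a bialgebroid for
the nodal curves $A=k+fk[t]$.

\subsection{Cuspidal varieties}
We give necessary and sufficient conditions, in terms of the following
notions. Let $B$ be the normalisation of $A$.

\begin{definition}
\begin{enumerate}
\item $A$ is \emph{cuspidal} if it is Cohen--Macaulay, $B$ is smooth, and
$\Spec B\to\Spec A$ is bijective on $\bar k$-points.
\item $A$ is \emph{$\D$-simple} if for each non-zero-divisor $a\in A$ there
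is $h\in\DA$ with $h(a)=1$.
\end{enumerate}
\end{definition}

Our first result holds in every dimension.

\begin{theorem}\label{main1}
The following are equivalent:
\begin{enumerate}
\item $A$ is cuspidal.
\item $\DA$ is a left Hopf algebroid and $B$ is $\D$-simple.
\item $\DA$ is a left Hopf algebroid and $A$ is $\D$-simple.
\end{enumerate}
The bialgebroid structure is then unique, cocommutative and conilpotent.
\end{theorem}

Direct summands of smooth algebras are $\D$-simple. So the theorem settles
the question for all curves, for all affine semigroup algebras, and more
generally whenever $B$ is the ring of invariants of a reductive group acting
on a smooth affine variety.

\subsection{Surfaces}
There is a second source of Hopf algebroids: if $\Der(A)$ is projective,
then $\DA$ is its universal enveloping algebra. Dropping $\D$-simplicity
from Theorem~\ref{main1} would therefore imply the Zariski--Lipman
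conjecture, to which a two-dimensional counterexample has recently been
announced \cite{OAI}. We do not use that example. We prove that on surfaces
there is no third source:

\begin{theorem}\label{main2}
Let $\dim A\le2$. Then $\DA$ is a cocommutative and conilpotent left Hopf
algebroid if and only if $\Spec A$ is covered by open subsets $\Spec A_f$
such that, for each of them, $A_f$ is cuspidal or $\Der(A_f)$ is free.
\end{theorem}

Two cases of the question remain open here: algebras of dimension at least
three for which neither $A$ nor $B$ is $\D$-simple, and such algebras of
dimension two if one admits coproducts that are not both cocommutative and
conilpotent.

\subsection{Antipodes}
The algebras found above are Cohen--Macaulay. Let $\omega_A$ be the
canonical module.

\begin{theorem}\label{main3}
Let $A$ satisfy the equivalent conditions of Theorem~\ref{main1} or of
Theorem~\ref{main2}. Then $\DA$ admits an antipode if and only if $\omega_A$
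is invertible and its $A$-module structure extends to a left $\DA$-module
structure.
\end{theorem}

\begin{corollary}\label{maincor}
Assume that $\dim A=1$, or that $A$ is the algebra of a finitely generated
submonoid of $\mathbb Z^n$. Then $\DA$ is a left Hopf algebroid if and only
if $A$ is cuspidal, and a full Hopf algebroid if and only if $A$ is cuspidal
and Gorenstein. On a curve that is not cuspidal, $\DA$ is not a bialgebroid.
\end{corollary}

A numerical semigroup algebra is cuspidal, and it is Gorenstein exactly when
the semigroup is symmetric \cite{Ku}. So the corollary contains
\cite[Theorem~1.1]{KM}, and shows that symmetry is also necessary for an
antipode.

\subsection{A basic example}
From dimension two onwards, it matters that the question concerns Hopf
algebroids rather than bialgebroids:

\begin{proposition}\label{example}
For $A=k[x,xy,y^2,y^3]$, the ring $\DA$ is a cocommutative bialgebroid. It
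is neither a left Hopf algebroid nor a flat $A$-module.
\end{proposition}

Locally projective modules are flat. Hence the local projectivity condition
of \cite{KM} is not necessary for a bialgebroid structure, which answers the
question at the end of \cite{Ma}.

\subsection{Methods and earlier work}
The Hopf algebroids are constructed from the Grothendieck--Sato formula of
Ben-Zvi and Nevins \cite{BZN}. That their work should yield a bialgebroid on
every good Cohen--Macaulay variety was conjectured, with a sketch of proof,
in \cite[Section~4.8]{KM}. Proposition~\ref{good} confirms this for affine
varieties and adds the Hopf property.

Most of the paper concerns the converses. The starting point is Mahaman's
observation that a coproduct forces the square of a $\DA$-stable ideal to be
stable \cite{Ma}. For Theorem~\ref{main1}, we use the Hopf structure to
obtain a Bernstein--Sato equation, and then reduce modulo a large prime $p$.
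As in \cite{SVdB}, we study differential operators through the decomposition
of a ring over its subring of $p$-th powers. An analogue of Skryabin's
freeness theorem \cite{Sk} makes all multiplicities in this decomposition
divisible by one large number, and this forces the normalisation to be
regular. Theorem~\ref{main2} requires in addition a study of the bialgebra
$\DA/\m\DA$ at a stable maximal ideal $\m$.

\subsection{Structure of the paper}
Section~\ref{prelim} contains background and first consequences of the
axioms. Section~\ref{existence} constructs the Hopf algebroids.
Sections~\ref{functional} and \ref{modp} prove Theorem~\ref{main1},
Section~\ref{surfaces} treats surfaces, and Section~\ref{antipodes} treats
antipodes.

\subsection{Conventions}
Unless stated otherwise, $k,A,B$ are as above, $K$ is the total ring of
fractions of $A$, and $H:=\DA$. A \emph{regular element} is a
non-zero-divisor. We regard $H$ as an $A$-module by left multiplication, and
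write $\bar H$ when $A$ acts by right multiplication. The counit is always
$\varepsilon(h)=h(1)$.

\section{Differential operators and Hopf algebroids}\label{prelim}
This section fixes notation and records what a coproduct implies for the
ideals of $A$. The terminology follows \cite[Sections~2 and 4]{KM}.

\subsection{Differential operators}
For an $A$-module $M$, the differential operators $A\to M$ form the module
$\D(A,M)=\varinjlim\Hom_A(\mathscr P^n_A,M)$. The modules of principal parts
$\mathscr P^n_A$ are finitely presented, so $\D(A,-)$ is left exact and
commutes with filtered colimits. If $A'$ is a localisation of $A$, an
\'etale $A$-algebra, or the completion of $A$ at a maximal ideal, then
differential operators extend uniquely to $A'$, and $\D_{A'}=A'\otimes_AH$.

\subsection{Hopf algebroids}
A \emph{bialgebroid} structure on $H$ is an $A$-coalgebra structure
$\Delta(h)=h_{(1)}\otimes h_{(2)}$ with counit $\varepsilon$ that satisfies
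$h_{(1)}a\otimes h_{(2)}=h_{(1)}\otimes h_{(2)}a$ for $a\in A$ and is unital
and multiplicative. It is \emph{conilpotent} if each $h\in\ker\varepsilon$
is killed by an iterate of $\bar\Delta(h)=\Delta(h)-h\otimes1-1\otimes h$.
It is a \emph{left Hopf algebroid} if the Galois map
\[
\delta\colon\bar H\otimes_AH\to H\otimes_AH,\qquad
g\otimes h\mapsto g_{(1)}\otimes g_{(2)}h
\]
is bijective. We then write $h_+\otimes h_-=\delta^{-1}(h\otimes1)$.

These structures pass to $\bar k\otimes A$ and to $A_f$. Indeed, $\delta$ is
linear for right multiplication on the second factor, and its localisation
at $f$ is the Galois map of $\D_{A_f}$.

The counit axiom gives the Leibniz rule, an identity in $H$:
\begin{equation}\label{leibniz}
ha=h_{(1)}(a)\,h_{(2)}=h_{(2)}(a)\,h_{(1)}.
\end{equation}
In a left Hopf algebroid we also have
\begin{align}
h(a)&=h_+\,a\,h_-,\label{adjoint}\\
ah_+\otimes h_-&=h_+\otimes h_-a,\label{takeuchi}\\
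h_{+(1)}\otimes h_{+(2)}\otimes h_-
 &=h_{(1)}\otimes h_{(2)+}\otimes h_{(2)-},\label{triple}\\
(gh)_+\otimes(gh)_-&=g_+h_+\otimes h_-g_-,\label{mult}\\
h_{(1)+}\otimes h_{(1)-}h_{(2)}&=h\otimes1.\label{inverse}
\end{align}
Identity \eqref{adjoint} follows by evaluating
$\delta(h_+\otimes h_-)=h\otimes1$ on pairs of elements of $A$. For the
others, see \cite[Proposition~3.7]{Sc}. In \eqref{triple}, the first tensor
sign uses left multiplication on the middle factor, and the second uses
right multiplication.

\subsection{Stable ideals}
An ideal is \emph{stable} if it is an $H$-submodule of $A$. Thus $A$ is
$\D$-simple if and only if no proper stable ideal contains a regular
element. Smooth algebras are $\D$-simple. Since operators extend to
localisations, minimal primes of $A$ are stable.

\begin{lemma}\label{conductor}
Let $H$ be a bialgebroid and $I$ be a stable ideal containing a regular
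element. If $f\in B$ and $B_f$ is $\D$-simple, then $IB_f=B_f$. In
particular:
\begin{enumerate}
\item $B$ is singular at every prime containing $I$.
\item If $B$ is $\D$-simple, then so is $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{leibniz}, all powers $I^n$ are stable. Choose regular elements
$a\in I$ and $c\in A$ with $cB\subseteq A$. For each $n$, some $h\in\D_B$
maps $a^n$ to a unit of $B_f$. As $ch\in H$, we obtain $c\in I^nB_f$. By
Krull's intersection theorem, $I$ lies in no maximal ideal of $B_f$.
\end{proof}

The second part of the next lemma adapts an argument of Van den Bergh
\cite{VdB}.

\begin{lemma}\label{unibranch}
Let $A$ be $\D$-simple. Then $\bar k\otimes A$ is $\D$-simple,
$\Spec B\to\Spec A$ is a universal homeomorphism, and $A$ is a product of
domains. If moreover $H$ is a left Hopf algebroid, then $A$ is
Cohen--Macaulay.
\end{lemma}
\begin{proof}
A regular element of an \'etale $A$-algebra $A'$ is invertible in
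$K\otimes_AA'$, so it divides a regular element of $A$. Hence $A'$ is
$\D$-simple, and likewise $\bar k\otimes A$. The sum of a minimal prime of
$A'$ and the intersection of the other minimal primes is stable and contains
a regular element, so it is $A'$. Thus $\Spec A$ is \'etale locally
irreducible, that is, geometrically unibranch. This gives the first
assertions.

For the last one, let $A$ be a domain and $\fp$ be minimal in the
non-Cohen--Macaulay locus. For some $i<\dim A_\fp$, the local cohomology
module $H^i_\fp(A_\fp)$ is nonzero and of finite length over $A_\fp$. The
\v Cech complex makes it an $H$-module. Its annihilator in $A$ is nonzero and
proper, and it is stable by \eqref{adjoint}. This is a contradiction.
\end{proof}

\section{Construction of the Hopf algebroids}\label{existence}
Here we prove the existence statements of the main theorems and construct
the bialgebroid of Proposition~\ref{example}. Lemma~\ref{flat},
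Theorem~\ref{bzn} and Proposition~\ref{good} hold over fields of any
characteristic.

\subsection{The flat case}
For an $A$-module $M$, consider
\[
\gamma_M\colon M\otimes_AH\to\D(A,M),\qquad
m\otimes h\mapsto\bigl(a\mapsto h(a)m\bigr).
\]

\begin{lemma}\label{flat}
If $H$ is flat, then it has a unique bialgebroid structure. This is
cocommutative and conilpotent, and it is a left Hopf algebroid if
$\gamma_{\bar H}$ is bijective.
\end{lemma}
\begin{proof}
By Lazard's theorem, $\gamma_M$ is bijective for flat $M$. Inductively,
$H^{\otimes_An}$ is thus the module of $k$-multilinear maps $A^n\to A$ that
are differential operators of bounded order in each variable. By
\eqref{leibniz}, the only possible coproduct is $\Delta(h)(a,b)=h(ab)$. The
bialgebroid axioms and cocommutativity follow by evaluation. For
$h\in\ker\varepsilon$ we have
\[
\bar\Delta^n(h)(a_0,\dots,a_n)=[\cdots[h,a_0],\dots,a_n](1),
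\]
which vanishes once $n$ is at least the order of $h$.

Let $A\otimes A\otimes A$ act on bilinear maps $A^2\to A$, through the value
and the two arguments, numbered $0,1,2$. Let $I_{ij}$ be the diagonal ideal
of the factors $i,j$. Viewing a bilinear map $\Phi$ as the map
$b\mapsto\Phi(-,b)$ identifies $\D(A,H)$ with the maps killed by a power of
$I_{01}+I_{02}$, and $\D(A,\bar H)$ with those killed by a power of
$I_{01}+I_{12}$. These two ideals are equal. Since
$\delta(g\otimes h)(a,b)=g(a\,h(b))$, the Galois map becomes
$\gamma_{\bar H}$.
\end{proof}

\subsection{Good Cohen--Macaulay varieties}
A Cohen--Macaulay domain $A$ of dimension $d$ is \emph{good} if the local
cohomology of $M\otimes_k\omega_A$ along the diagonal vanishes in degree
$d+1$ for all $A$-modules $M$.

\begin{theorem}\label{bzn}
If $A$ is good, then $\gamma_M$ is bijective for all $M$. If $A$ is a
Cohen--Macaulay domain and $\Spec B\to\Spec A$ is a universal homeomorphism
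with $B$ smooth, then $A$ is good, and $M\otimes_A\D(B,A)\cong\D(B,M)$ for
all $M$.
\end{theorem}
\begin{proof}
See \cite[Proposition~2.11 and Theorem~2.15]{BZN}.
\end{proof}

\begin{proposition}\label{good}
If $A$ is good, then $H$ is flat and is a cocommutative and conilpotent left
Hopf algebroid.
\end{proposition}
\begin{proof}
The functor $-\otimes_AH\cong\D(A,-)$ is left exact, so Lemma~\ref{flat}
applies.
\end{proof}

\begin{corollary}\label{sufficient}
Assume that $\Spec A$ is covered by open subsets $\Spec A_f$ on each of
which $A_f$ is cuspidal or $\Der(A_f)$ is free. Then $H$ has a unique
bialgebroid structure, and this is a cocommutative and conilpotent left Hopf
algebroid.
\end{corollary}
\begin{proof}
A cuspidal algebra is a product of good domains. If $\Der(A_f)$ is free,
then $\D_{A_f}$ is its universal enveloping algebra by results of Rinehart
and Narv\'aez-Macarro, so it is a free $A_f$-module and a left Hopf algebroid
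\cite[Sections~2.7 and 4.9]{KM}. Thus $H$ is flat. By uniqueness, the Galois
map of the bialgebroid from Lemma~\ref{flat} is locally bijective, hence
bijective.
\end{proof}

\subsection{The example $k[x,xy,y^2,y^3]$}
\begin{proof}[Proof of Proposition~\ref{example}]
Here $B=k[x,y]=A\oplus ky$, and the ideal $\m\subset A$ of the origin is an
ideal of $B$. As $B=A_x\cap A_{y^2}$, the algebra $A$ is not Cohen--Macaulay.
By Lemmas~\ref{conductor} and \ref{unibranch}, $H$ is not a left Hopf
algebroid. The same equality shows $H\subseteq\D_B$. The action on
$B/A\cong k$ gives $H=k\oplus J$ with $J=\D(B,A)$.

Theorem~\ref{bzn} for $A_0=k[x,y^2,y^3]$ shows that $\D(B,-)$ is exact and
preserves colimits on $A_0$-modules. The diagonal ideals of $A_0$ and $A$
generate ideals of $A\otimes A$ with the same radical, so the two algebras
define the same differential operators between $A$-modules. Hence
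$\D(B,-)\cong-\otimes_AJ$ on $A$-modules, and $J$ is flat. As in
Lemma~\ref{flat}, the formula $\Delta_J(h)(a,b)=h(ab)$, $a,b\in B$, defines
a coassociative, cocommutative and multiplicative map $J\to J\otimes_AJ$
with $h_{(1)}a\otimes h_{(2)}=h_{(1)}\otimes h_{(2)}a$.

Compose it with $J\otimes_AJ\to H\otimes_AH$ and put $\Delta(1)=1\otimes1$.
The counit axiom holds by evaluation. It remains to see that
$\Delta(a)=a\otimes1$ for $a\in\m\subset J$. This holds already in
$J\otimes_AH$, because it holds over $K$ and this module is torsion-free.

Finally, if $H$ were flat, then $H/J\cong A/\m$ would have finite flat
dimension, and $A_\m$ would be regular.
\end{proof}

\section{A functional equation}\label{functional}
In this section, $k$ is algebraically closed and $A$ is a domain of
dimension $d\ge1$. We use valuations to turn $\D$-simplicity into a linear
bound, and deduce a Bernstein--Sato equation from it. Such an equation is a
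single identity, so it can be reduced modulo $p$.

\subsection{Valuations}
\begin{lemma}\label{valuation}
Let $f_1,\dots,f_m\in A\setminus\{0\}$ generate a proper ideal, and let
$w_1,\dots,w_m$ be positive integers. There are a discrete valuation $v$ of
$K$ that is non-negative on $A$, a number $\lambda>0$ with
$v(f_j)\ge\lambda w_j$ for all $j$, and $u_1,\dots,u_d\in A$ such that:
\begin{enumerate}
\item Each $u_i$ has $v(u_i)=0$, or is an $f_j$ with $v(f_j)=\lambda w_j$.
\item If $h\in\D_K$ has order at most $r$ and
$v(h(u^\beta))\ge v(u^\beta)-\eta$ for all $\beta\in\mathbb N^d$ with
$|\beta|\le r$, then $v(h(f))\ge v(f)-\eta$ for all $f\in K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $w=\prod w_j$ and $J=(f_1^{w/w_1},\dots,f_m^{w/w_m})$. Let $v$ be the
valuation of a component of the divisor defined by $J$ on its normalised
blow-up, and $\lambda=v(J)/w$. We may assume $v(f_1)=\lambda w_1$. The
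residue field of $v$ has transcendence degree $d-1$. It is finite over the
field generated by the residues of $A$ and of the ratios
$f_j^{w/w_j}/f_1^{w/w_1}$. Choose $z_2,\dots,z_d$ among these elements and
ratios so that their residues form a transcendence basis. Let $u_i$ be $z_i$
in the first case and the corresponding $f_j$ in the second, and put
$z_1=u_1=f_1$. Then (1) holds.

Both $z$ and $u$ are transcendence bases of $K$, and $v$ restricts on $k(z)$
to a multiple of the $z_1$-adic valuation. The derivations
$\theta_i=u_i\,\partial/\partial u_i$ satisfy $\theta_i(z_j)\in\mathbb Zz_j$,
so they do not decrease $v$ on $k(z)$. The same follows on $K$. Indeed, the
completion of $K$ is obtained from that of $k(z)$ by an unramified
extension, to whose valuation ring the $\theta_i$ extend, followed by the
adjunction of a root $\pi=t^{1/e}$ of a uniformiser $t$. For the latter,
$\theta_i(\pi)/\pi=\theta_i(t)/(et)$.

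Now write $h=F(\theta_1,\dots,\theta_d)$, where $F$ is a polynomial of degree
at most $r$ with coefficients in $K$ on the left. Then
$h(u^\beta)=F(\beta)u^\beta$. By interpolation, the coefficients of $F$ are
$\mathbb Q$-linear combinations of the $F(\beta)$ with $|\beta|\le r$. So
they have valuation at least $-\eta$, which gives (2).
\end{proof}

For the rest of this section, $A$ is $\D$-simple and $H$ is a left Hopf
algebroid.

\begin{lemma}\label{linear}
For $0\ne c\in A$, there are a finite set $\cS\subset H$ and an integer $C$
such that, for every $n\ge1$, the elements $g_1\cdots g_{Cn}(c^n)$ with
$g_i\in\cS$ generate the unit ideal of $A$.
\end{lemma}
\begin{proof}
Choose $h$ with $h(c)=1$, let $r$ be its order, and put $C=r+1$. Iterating
\eqref{leibniz} gives formulas
\begin{equation}\label{iterated}
h(a_1\cdots a_j)=h_{(1)}(a_1)\cdots h_{(j)}(a_j),\qquad1\le j\le r.
\end{equation}
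Let $\cS$ consist of $1$ and the finitely many operators on their right hand
sides, and put $G_i=\{g_1\cdots g_i(c^n)\mid g_1,\dots,g_i\in\cS\}$.

Suppose that $G_{Cn}$ generates a proper ideal. Apply Lemma~\ref{valuation}
to the family formed by the nonzero elements of the $G_i$, $0\le i<Cn$,
those of $G_i$ being listed with weight $Cn-i$. As $g(G_i)\subseteq G_{i+1}$
for $g\in\cS$, part (1) gives $v(g(u_l))\ge v(u_l)-\lambda$ for all $l$. By
\eqref{iterated}, part (2) applies to $h$ with $\eta=r\lambda$. Hence
$0=v(h(c))\ge v(c)-r\lambda$. But $c^n$ has weight $Cn$, so
$v(c)\ge(r+1)\lambda$, a contradiction.
\end{proof}

\subsection{Coordinates}\label{coordinates}
By Lemma~\ref{unibranch}, $A$ is Cohen--Macaulay. So it is free, of rank
$\rho$ say, over a Noether normalisation $R=k[x_1,\dots,x_d]$. Put
$\partial_i=\partial/\partial x_i$. Choose $0\ne c\in R$ such that $A_c$ is
\'etale over $R_c$. Replacing $c$ by a power, we may assume that
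$c\partial_i\in\Der(A)$, and that $c$ clears the denominators of the
separability idempotent. Thus there is
$e=\sum e_i\otimes e_i'\in A\otimes_RA$ with
\begin{equation}\label{different}
\textstyle\sum e_ie_i'=c,\qquad ae=ea\quad\text{for all }a\in A.
\end{equation}
Multiplication by $c$ on an $A$-module $M$ then factors $A$-linearly through
$A\otimes_RM$, which has flat dimension at most $d$. So $c$ annihilates
$\Tor^A_{d+1}(-,-)$. This is a classical property of the Noether different.

Let $\cE\subset H$ be the span of $1$, $c$ and all $x_i$, $\partial_i(c)$,
$c\partial_i$. Let $V_n$ be the span of the operators
$c^{2n}x^\alpha\partial^\beta$ with $|\alpha|,|\beta|\le n$. Products of
subspaces denote spans of products.

\begin{lemma}\label{eliminate}
We have $\dim V_n=\binom{n+d}d^2$ and $V_n\subseteq\cE^{3n}$. For
$0\ne P\in V_n$, we have $c^{4n}\in\cE^{3n}P\cE^{3n}$. This remains true for
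the same data over any field of characteristic $0$ or greater than $n$.
\end{lemma}
\begin{proof}
The given operators are linearly independent. The inclusion follows from
$c^{2j+2}\partial_i=(c^2\partial_i-2jc\,\partial_i(c))c^{2j}$. At most $n$
commutators with the $x_i$ turn $P$ into $c^{2n}f$, where $f$ is a nonzero
polynomial in $x$ of degree at most $n$. Now apply
\[
c\,[c\partial_i,c^mf]-m\,c\,\partial_i(c)\,c^mf=c^{m+2}\partial_i(f)
\]
at most $n$ times to make $f$ a nonzero constant, and multiply by a power of
$c$.
\end{proof}

\subsection{The equation}
The remaining step is Bernstein's argument \cite{Be}, with Joseph's proof of
the Bernstein inequality. For its use on singular rings satisfying a linear
bound, see \cite{AHJ}.

\begin{proposition}\label{bfunction}
There are $Q\in H[s]$ and a monic $b\in k[s]$ such that
$Q(m)(c^{m+1})=b(m)c^m$ for all $m\in\mathbb N$.
\end{proposition}
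\begin{proof}
Take $\cS$ and $C$ from Lemma~\ref{linear}. Let $\cF\supseteq\cE$ be a
finite-dimensional subspace of $H$ containing the tensor factors of a
representative of $g_+\otimes g_-$ for each $g\in\cS$. Extend scalars to
$k(s)$, and put $H(s)=k(s)\otimes H$.

Let $w\ne0$ be an element of an $H(s)$-module, $0\ne P\in V_n$ and
$N=(4C+3)n$. By \eqref{adjoint} and Lemma~\ref{eliminate}, all elements
$g_1\cdots g_{4Cn}(c^{4n})$ with $g_i\in\cS$ lie in $\cF^NP\cF^N$. They
generate the unit ideal, so $P\cF^Nw\ne0$. Hence $V_n$ embeds into
$\Hom_{k(s)}(\cF^Nw,\cF^{N+3n}w)$, and $\dim\cF^{N+3n}w\ge\binom{n+d}d$. So
there is $\eta>0$, independent of $w$ and of the module, with
$\dim\cF^nw\ge\eta n^d$ for large $n$.

Consider the $H(s)$-module $(k(s)\otimes A_c)c^s$. Let $U\ni1$ be a
finite-dimensional generating subspace of the algebra $A_c$. There is $l$
such that $\cF U^mc^s\subseteq k(s)U^{m+l}c^s$ for all $m$, because the
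elements of $\cF$ are polynomials in the $\partial_i$ over $A_c$. Therefore
$\dim\cF^nc^s=O(n^d)$. If the first $j$ inclusions in
\[
H(s)c^s\supseteq H(s)c^{s+1}\supseteq\cdots
\]
are strict, then the lower bound for the quotients gives
$\dim\cF^{n+j}c^s\ge j\eta n^d$ for large $n$. So some inclusion is an
equality. Clear denominators, shift $s$, and specialise it to $m$.
\end{proof}

\section{Reduction to characteristic $p$}\label{modp}
We keep the assumptions and notation of Section~\ref{coordinates} and prove
that $B$ is smooth. We do not know beforehand that $H$ is finitely
generated, so only a finite part of the Hopf structure can be reduced modulo
$p$. We therefore work with a chain of rings in which the coproduct of each
member takes values in the next one.

\subsection{Spreading out}
Let $Q,b$ be as in Proposition~\ref{bfunction}, and put
\[
q=\deg b,\qquad T=d!\,(4q+4)^d,\qquad L=3\rho T+5.
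\]
We choose finite sets $\cS_0\subseteq\dots\subseteq\cS_L\subset H$. The set
$\cS_0$ consists of the $c\partial_i$ and the coefficients of $Q$. For each
$h\in\cS_j$, fix finite sums representing $\Delta(h)$, the formulas
\eqref{iterated} up to the order of $h$, and $h_+\otimes h_-$. Then fix sums
representing each $\Delta(h_+)$ and each $h_{(2)+}\otimes h_{(2)-}$. Consider
\eqref{triple} for $h$, and \eqref{takeuchi} for each $h_{(2)}$ with $a$ in a
finite generating set of $A$. These identities follow from finitely many
defining relations of the tensor products. Let $\cS_{j+1}$ consist of $\cS_j$
and all operators occurring in these sums and relations.

The algebras $R\subseteq A\subseteq B$, the elements $c,e,b$, the operators
in $\cS_L$ and the above relations are all defined over a finitely generated
subring $\Lambda\subset k$. Here we use that an operator of order $r$
preserves a finitely generated $\Lambda$-subalgebra of $A$ once it maps the
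monomials of degree at most $r$ in the generators into it. After localising
$\Lambda$, the following holds for every morphism from $\Lambda$ to an
algebraically closed field $\kappa$ \cite[\S\S8, 9 and 17]{EGA}:
\begin{enumerate}
\item $A_\kappa$ is a domain, free of rank $\rho$ over $\kappa[x]$, and
$c\ne0$ in $A_\kappa$.
\item $B_\kappa$ is its normalisation, and $\Spec B_\kappa\to\Spec A_\kappa$
is bijective.
\item $B_\kappa$ is smooth only if $B$ is smooth.
\end{enumerate}

Fix such a $\kappa$ whose characteristic $p$ exceeds $T$ and the orders of
all operators in $\cS_L$. Let $(\OO,\m)$ be the completion of $A_\kappa$ at
any maximal ideal. It is a domain, and its normalisation is the
corresponding completion of $B_\kappa$. It is a finite module of rank $p^d$
over its subring $\OO^p$ of $p$-th powers. Operators of order less than $p$
are $\OO^p$-linear, so we have rings
\[
\Gamma_0\subseteq\dots\subseteq\Gamma_L\subseteq
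\Gamma:=\End_{\OO^p}(\OO),
\]
where $\Gamma_j$ is generated by $\OO$ and the reduction of $\cS_j$. For
$h\in\cS_j$, the identities \eqref{leibniz}, \eqref{adjoint} and
\eqref{iterated} and the tensor identities selected above hold over
$\Gamma_{j+1}$. They hold for all $a\in\OO$, since $\OO=\OO^pA_\kappa$ and
$\OO^p$ is central.

Let $I_j$ be the largest proper $\Gamma_j$-stable ideal of $\OO$. The ideal
$\m^{[p]}$ generated by the $p$-th powers of the elements of $\m$ is
$\Gamma$-stable. Together with (1), this gives
\begin{equation}\label{chain}
I_0\supseteq\dots\supseteq I_L\supseteq\m^{[p]},\qquad
\dim_\kappa\OO/\m^{[p]}\le\rho p^d.
\end{equation}

\subsection{Freeness}
Part (3) of the next lemma plays the role of Skryabin's theorem \cite{Sk}.

\begin{lemma}\label{free}
Let $j<L$ and $W$ be a $\Gamma_{j+1}$-module.
\begin{enumerate}
\item The annihilator of $W$ in $\OO$ is $\Gamma_j$-stable.
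\item If $I$ is a $\Gamma_{j+1}$-stable ideal, then $IW$ and all powers $I^n$
are $\Gamma_j$-stable.
\item If $I_j=I_{j+1}=:I$, and $W$ is finite-dimensional with $IW=0$, then
$W$ is a free $\OO/I$-module.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $h\in\cS_j$ have order $r$. Part (1) follows from \eqref{adjoint}, and
the claim about $IW$ from \eqref{leibniz}. By \eqref{iterated},
$h(I^n)\subseteq I^n$ for $n\le r$. For larger $n$ it follows by induction,
on expanding $[\cdots[h,a_0],\dots,a_r]=0$ with $a_i\in I$.

For (3), let $\mathfrak t$ be the ideal of those $a\in\OO$ that act on $W$ as
a finite sum of maps
\[
\varphi\colon w\mapsto f(w)w_0,\qquad f\in\Hom_\OO(W,\OO/I),\quad w_0\in W.
\]
If $a\m\subseteq I$, then $a\in\mathfrak t$: lift a basis of $W/\m W$, and
take for $f$ the coordinate functionals multiplied by $a$. Since $\OO/I$ has
a nonzero socle, $\mathfrak t$ strictly contains $I$.

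For $\varphi$ as above, the expression $g'(f(g''w))\,gw_0$ depends only on
the class of $g\otimes g'\otimes g''$ in the tensor product of
\eqref{triple}. By \eqref{leibniz} and \eqref{triple},
\[
h_+\varphi(h_-w)=h_{+(2)}\bigl(f(h_-w)\bigr)\,h_{+(1)}w_0
=h_{(2)+}\bigl(f(h_{(2)-}w)\bigr)\,h_{(1)}w_0.
\]
Each map $w\mapsto h_{(2)+}(f(h_{(2)-}w))$ is $\OO$-linear by
\eqref{takeuchi}. So $h_+\varphi h_-$ is again a sum of maps of the above
type, and \eqref{adjoint} shows that $\mathfrak t$ is $\Gamma_j$-stable. By
maximality of $I_j$, we have $1\in\mathfrak t$. Thus $W$ has a dual basis
over the local ring $\OO/I$, and is free.
\end{proof}

\begin{lemma}\label{large}
We have $c\notin I_1$, and each nonzero $\Gamma_2$-module has dimension at
least $p^d/T$ over $\kappa$.
\end{lemma}
\begin{proof}
Put $n=\lfloor p/(4q+4)\rfloor\ge1$ and $m=4n$. Since $(q+1)m\le p$, there is
an integer $t\ge0$ such that none of $t,\dots,t+m-1$ is a root of $b$ in
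$\kappa$. The functional equation gives $c^t\in\Gamma_0(c^{t+m})$.

Suppose that $c^m\in I_1$. If $c^t\in I_1^i$, then $c^{t+m}\in I_1^{i+1}$.
This ideal is $\Gamma_0$-stable by Lemma~\ref{free}(2), so
$c^t\in I_1^{i+1}$. Thus $c^t\in\bigcap_iI_1^i=0$, which is absurd. Hence
$c^{4n}\notin I_1$.

By Lemma~\ref{free}(1), the annihilator of a nonzero $\Gamma_2$-module $W$
lies in $I_1$, so $c^{4n}W\ne0$. By Lemma~\ref{eliminate}, $V_n$ embeds into
$\End_\kappa(W)$. Therefore
$\dim W\ge\binom{n+d}d\ge(n+1)^d/d!\ge p^d/T$.
\end{proof}

\subsection{Regularity of the normalisation}
\begin{proposition}\label{regular}
The normalisation of $\OO$ is regular.
\end{proposition}
\begin{proof}
The quotients $I_j/I_{j+1}$, $2\le j<L$, are $\Gamma_2$-modules. By
\eqref{chain} and Lemma~\ref{large}, at most $\rho T$ of these
$3(\rho T+1)$ modules are nonzero. So for some $j\ge2$ we have
\[
I_j=I_{j+1}=I_{j+2}=I_{j+3}=:I.
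\]
Put $N=\dim_\kappa\OO/I$. Then $N\ge p^d/T>p^{d-1}$.

Let $W$ be a finite-dimensional $\Gamma$-module. By Lemma~\ref{free}(2), the
$I^i$ are $\Gamma_{j+2}$-stable, so the $I^iW$ are $\Gamma_{j+1}$-stable. By
Lemma~\ref{free}(3), each $I^iW/I^{i+1}W$ is free over $\OO/I$. Hence $N$
divides $\dim W$.

Decompose $\OO\cong\bigoplus_iM_i^{a_i}$ into pairwise non-isomorphic
indecomposable modules over the complete local ring $\OO^p$. As $\kappa$ is
algebraically closed, the $a_i$ are the dimensions of the simple
$\Gamma$-modules. So $N$ divides each $a_i$, and thus also
\[
\textstyle\sum_ia_i\operatorname{rank}M_i=p^d.
\]
This forces $N=p^d$. The $M_i$ are torsion-free, so $\OO\cong M^N$ with $M$
of rank one. Therefore $\Gamma$ is the ring of $N\times N$ matrices over
$Z=\End_{\OO^p}(M)$. The ring $Z$ is commutative and local, and it is finite
and birational over $\OO^p$. Being central in $\Gamma$, it lies in
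$\End_\OO(\OO)=\OO$. Let $\n$ be its maximal ideal.

The only simple $\Gamma$-module is $Z^N/\n Z^N$. It is thus a quotient of
$\OO$, and so is cyclic over $\OO$. By Nakayama's lemma, the faithful
$\OO$-module $Z^N$ is cyclic as well. Hence $\OO\cong Z^N$ is free over $Z$,
and
\[
\Tor^\OO_{d+1}(\OO/\n\OO,\OO/\n\OO)\cong
\OO/\n\OO\otimes_\kappa\Tor^Z_{d+1}(\kappa,\kappa).
\]
The left hand side can be computed over $A_\kappa$, so it is killed by $c$ in
view of \eqref{different}. On the other hand, $\n\OO$ is a proper
$\Gamma$-stable ideal, so it lies in $I_1$ and does not contain $c$. Thus
$\Tor^Z_{d+1}(\kappa,\kappa)=0$ and $Z$ is regular. It is then the
normalisation of $\OO^p$, which is isomorphic to $\OO$ as a ring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
The implication (1)$\Rightarrow$(2) and the final statement follow from
Corollary~\ref{sufficient}, and (2)$\Rightarrow$(3) is
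Lemma~\ref{conductor}(2). Assume (3). By Lemma~\ref{unibranch}, it only
remains to show that $B$ is smooth, and we may assume that $k=\bar k$ and
that $A$ is a domain of positive dimension. Proposition~\ref{regular} applies
at every maximal ideal of $A_\kappa$. So $B_\kappa$ is smooth, and hence so
is $B$.
\end{proof}

\section{The case of surfaces}\label{surfaces}
We now prove Theorem~\ref{main2}. Sufficiency is
Corollary~\ref{sufficient}. The cuspidal locus and the locus where $\Der(A)$
is locally free are open and compatible with field extensions. So we assume
that $k=\bar k$, $\dim A\le2$, and $H$ is a cocommutative and conilpotent
left Hopf algebroid. At each point not covered by Theorem~\ref{main1}, we
show that $H$ is infinitesimally free, and then lift primitive elements to
vector fields.

\subsection{Stable points}
Let $\Sigma$ be the set of maximal ideals that contain a stable ideal with a
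regular element. By Lemma~\ref{conductor}(1), $\Sigma$ is finite, and all
irreducible components meeting $\Sigma$ have dimension two. If $\Spec A_f$
avoids $\Sigma$, then $A_f$ is $\D$-simple, hence cuspidal by
Theorem~\ref{main1}. Fix $\m\in\Sigma$. We have to show that $\Der(A)_\m$ is
free.

\begin{lemma}\label{fibre}
The ideal $\m$ is stable, and $\fH:=H/\m H$ is the enveloping algebra of a
finite-dimensional Lie algebra $\fg$.
\end{lemma}
\begin{proof}
Localising a stable ideal as above at $\m$ and contracting it gives a stable
$\m$-primary ideal $I$. Let $\fq\subset\m$ be a minimal prime. Apply
Lemma~\ref{valuation} to $A/\fq$ and to generators of the image of $I$, all
of weight one. The powers of $I$ are stable, so part (2) applies to every
$h\in H$ with $\eta=0$. Thus $\m=\{a\in A\mid v(a)>0\}$ is stable.

By \eqref{leibniz}, $\m H$ is a two-sided ideal, and $\fH$ is a cocommutative
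and conilpotent bialgebra over $k$. The Cartier--Milnor--Moore theorem
\cite{MM} gives $\fH=U(\fg)$. The ring $H$ embeds into the differential
operators on a smooth dense affine open subset, so it has finite
Gelfand--Kirillov dimension. Hence $\dim\fg<\infty$.
\end{proof}

In particular, $\fH$ is a Noetherian domain. In this section, $\OO$ denotes
the completion of $A$ at $\m$, and $G=\D_\OO=\OO\otimes_AH$. Let $\OO'$ be
the ring of functions on the punctured spectrum of $\OO$. It is a finite
$\OO$-module of depth two on which $G$ acts. Choose $l\ge1$ such that
$\fc:=\m^l\OO'$ lies in $\OO$. By \eqref{leibniz}, $\fc$ is $G$-stable.

\begin{lemma}\label{domain}
The ring $\OO$ is a domain.
\end{lemma}
\begin{proof}
Suppose not. The normalisation is a universal homeomorphism away from
$\Sigma$, so the irreducible components of the punctured spectrum of the
reduced ring $\OO$ are disjoint. Hence $1=e_1+e_2$ with nonzero idempotents
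$e_i\in\OO'$. These commute with all differential operators.

Let $G^\circ$ be the kernel of $G\to\End_k(\OO'/\fc)$. It has finite
codimension, and $e_iG^\circ\subseteq G$. Since
$e_1G^\circ\cdot e_2G^\circ=0$ and $\fH$ is a domain, we may assume
$e_2G^\circ\subseteq\m G$. Then $\mu=\dim_ke_2G/\m e_2G$ is finite. By
Nakayama's lemma, for any $a_1,\dots,a_n\in A$ the image of
\[
e_2G\to(\OO')^n,\qquad g\mapsto(g(a_1),\dots,g(a_n))
\]
is generated by $\mu$ elements. Take for the $a_i$ the successive powers of a
function that is non-constant on each component through $\m$. Since
$K\otimes_AH=\D_K$, the Wronskian shows that the image has rank $n$ at the
generic points of the support of $e_2$. For $n>\mu$ this is a contradiction.
\end{proof}

\subsection{Infinitesimal freeness}
Choose elements $h_\alpha\in H$ lifting a basis of $\fH$.

\begin{proposition}\label{inffree}
For all $n$, the $h_\alpha$ form a basis of $H_n:=H/\m^nH$ over $A/\m^n$.
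\end{proposition}
\begin{proof}
They generate $H_n=G/\m^nG$. Let $\fk_n\subset\OO$ be generated by $\m^n$ and
the coefficients of all relations $\sum a_\alpha h_\alpha\in\m^nG$. Then
$\fk_n=\fk_{n+1}+\m^n\OO$. By completeness, $\fk_n=\fk+\m^n\OO$ for
$\fk=\bigcap\fk_n$. We must show that $\fk=0$.

Suppose not. By Lemma~\ref{domain}, $\dim\OO/\fk\le1$. So there is a system
of parameters $x,y\in\m\fc$ such that $\fk+(y)$ has finite colength.

For an $\OO$-module $M$ of finite length, the right $G$-module
$M\otimes_\OO G$ has a finite filtration whose quotients are finitely
generated $\fH$-modules. Let $\nu(M)$ be the sum of their ranks. It is
independent of the filtration by the Schreier refinement theorem. An exact
sequence $M'\to M\to M''\to0$ gives
$\nu(M'')\le\nu(M)\le\nu(M')+\nu(M'')$. We estimate $\nu(\OO/(x^n,y))$ in two
ways.

First, suppose that $x^ng=x^{n+1}g_1+yg_2$ in $G$. As $\OO'$ has depth two,
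$g-xg_1$ takes values in $y\OO'$. So $g-xg_1=yg_3$ for a differential
operator $g_3\colon\OO\to\OO'$. Since $\fc g_3\subseteq G$ and $y\in\m\fc$,
we obtain $g\in\m G$. Thus $(x^nG+yG)/(x^{n+1}G+yG)$ maps onto $\fH$ for
every $n\ge0$, and
\begin{equation}\label{growth}
\nu(\OO/(x^n,y))\ge n.
\end{equation}

Second, let $\fp$ be a minimal prime over $(y)$, and $V=k[[t]]$ be the
normalisation of $\OO/\fp$. By the choice of $y$, we have $\fk V=t^jV$ for
some $j$. So there is a relation modulo $\m^{j+1}G$ whose coefficients have
minimal $t$-adic order exactly $j$. Hence the surjection
\[
\fH\to t^i(V\otimes_\OO G)/t^{i+1}(V\otimes_\OO G)
\]
has a nonzero kernel for $i=j$, and therefore for all $i\ge j$. Proper
quotients of the right module $\fH$ have rank zero, so $\nu(V/x^nV)\le j$ for
all $n$.

The finite $\OO/(y)$-modules $M$ for which $\nu(M/x^nM)$ is bounded are
closed under extensions, and include those of finite length. They include
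$\OO/\fp$, whose conductor is isomorphic to $V$ and has finite colength. By a
prime filtration, they include $\OO/(y)$. This contradicts \eqref{growth}.
\end{proof}

\subsection{Lifting primitive elements}
\begin{proof}[Proof of Theorem~\ref{main2}]
Let $\xi\in H_n$ be primitive, and lift it to $\xi'\in H_{n+1}$ with
$\varepsilon(\xi')=0$. By Proposition~\ref{inffree},
\[
\bar\Delta(\xi')\in\m^n/\m^{n+1}\otimes\fH\otimes\fH.
\]
By coassociativity and cocommutativity, this is a symmetric 2-cocycle in the
cobar complex of the coalgebra $\fH\cong\operatorname{Sym}\fg$. In
characteristic 0, each symmetric polynomial 2-cocycle on a vector space has
the form $F(u+v)-F(u)-F(v)$. So $\xi'$ can be corrected to a primitive lift.

A basis of $\fg$ thus lifts to compatible primitive elements
$\xi_1,\dots,\xi_r$ of all $H_n$. They are part of a basis of $H_n$. They
span its primitive elements by induction on $n$, because the primitive
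elements in $\m^{n-1}/\m^n\otimes\fH$ form $\m^{n-1}/\m^n\otimes\fg$. By
\eqref{leibniz}, each $\xi_i$ defines compatible derivations $A\to A/\m^n$,
hence an element $\theta_i\in\Der(A,\OO)=\OO\otimes_A\Der(A)$.

Let $\theta\in\Der(A)$. By \eqref{leibniz}, $\bar\Delta(\theta)$ induces the
zero bilinear map. As $\D_K\otimes_K\D_K$ embeds into the bilinear maps on
$K$, the element $\bar\Delta(\theta)$ is killed by a regular element of $A$.
Its coordinates in the bases $h_\alpha\otimes h_\beta$ of the modules
$H_n\otimes_AH_n$ therefore define torsion elements of $\OO$, and so vanish.
Hence $\theta$ is primitive in each $H_n$. It follows that
$\theta=\sum_i\phi_i(\theta)\theta_i$ for $A$-linear maps
$\phi_i\colon\Der(A)\to\OO$. By the dual basis lemma, $\OO\otimes_A\Der(A)$
is free, and hence so is $\Der(A)_\m$.
\end{proof}

\section{Antipodes and applications}\label{antipodes}
Finally, we prove Theorem~\ref{main3} and apply the results to curves and
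affine semigroups.

\subsection{The canonical module}
We use two known facts. First, a cocommutative left Hopf algebroid $H$ admits
an antipode if and only if the $A$-module $A$ extends to a right $H$-module
\cite[Section~4.5]{KM}. Second, the $A$-module $\omega_A$ extends canonically
to a right $\DA$-module \cite[Section~4]{Ye}.

We also need the standard module structures attached to a left Hopf
algebroid, see \cite{Sc,CGK}. Let $M,M'$ be left and $N,N'$ be right
$H$-modules. By \eqref{takeuchi} and \eqref{mult}, the formulas
\begin{gather*}
(hf)(m)=h_+f(h_-m),\qquad(hf)(n)=f(nh_+)h_-,\\
(n\otimes m)h=nh_+\otimes h_-m
\end{gather*}
make $\Hom_A(M,M')$ and $\Hom_A(N,N')$ left modules, and $N\otimes_AM$ a
right module.

\begin{proof}[Proof of Theorem~\ref{main3}]
At a point that is not cuspidal, $A$ is an irreducible surface with free
tangent sheaf. It is normal there by \cite[Theorem~3]{Li}, hence
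Cohen--Macaulay, and $\omega_A$ is the invertible module dual to
$\bigwedge^2\Der(A)$.

Assume that $H$ has an antipode. Then $\omega_A=\Hom_A(A,\omega_A)$ is a left
module. For $f\in\Hom_A(\omega_A,A)$ and $w\in\omega_A$, identity
\eqref{inverse} gives $h(f(w))=(h_{(1)}f)(h_{(2)}w)$. So the trace ideal of
$\omega_A$ is stable. It contains a regular element, and cuspidal algebras
are $\D$-simple by Theorem~\ref{main1}. Hence $\omega_A$ has a free summand
at each cuspidal point. Being torsion-free of rank one, it is invertible
there too.

Conversely, if $\omega_A$ is an invertible left module, then
$A\cong\omega_A\otimes_A\Hom_A(\omega_A,A)$ is a right module.
\end{proof}

\subsection{Curves and affine semigroups}
\begin{lemma}\label{connection}
If $A$ is a cuspidal domain of dimension one, then each invertible $A$-module
$M$ extends to a left $H$-module.
\end{lemma}
\begin{proof}
Embed $M$ into $K$ so that $M_\m=A_\m$ at the finitely many singular points.
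For each maximal ideal choose a generator $l_\m$ of $M_\m$, with $l_\m=1$
whenever possible. By the Chinese remainder theorem in $B$, there is
$\alpha\in\Omega^1_K$ such that $\alpha+d\log l_\m$ is regular at each smooth
point $\m$, and $\alpha$ vanishes to any prescribed order above the singular
points. Take this order large compared with the conductor. Formal integration
then gives $\alpha=d\log(u_\m/l_\m)$ with $u_\m\in\hat A_\m^\times$, for
every $\m$.

Consider the $K$-ring automorphism of $\D_K$ given on derivations by
$\theta\mapsto\theta+\alpha(\theta)$. After completion at $\m$, it is
$h\mapsto(l_\m/u_\m)\,h\,(u_\m/l_\m)$. So the image of $H$ preserves each
$\hat M_\m$, and hence $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
For a curve, $B$ is smooth and $A$ is Cohen--Macaulay. If $H$ is a
bialgebroid, then $A$ is cuspidal by Lemmas~\ref{conductor} and
\ref{unibranch}. The other claims follow from Theorems~\ref{main1} and
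\ref{main3} and Lemma~\ref{connection}.

For an affine semigroup, $B$ is a subring of a smooth algebra
$C=k[\mathbb N^r\times\mathbb Z^s]$ with a $B$-linear retraction $\pi$. As
observed in \cite{Sm}, this makes $B$ a $\D$-simple algebra: if $h\in\D_C$
maps $a\in B$ to $1$, then so does $\pi h|_B\in\D_B$. Thus
Theorem~\ref{main1} applies. If $A$ is Gorenstein, then $\omega_A$ is an
invertible $\mathbb Z^n$-graded module. As $A$ has a unique maximal graded
ideal, $\omega_A\cong A$ by the graded Nakayama lemma. Now apply
Theorem~\ref{main3}.
\end{proof}

\end{document}
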